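# Weighted timed games with non-negative weights cannot be approximated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no algorithm approximates the value of a weighted timed game with non-negative weights, within any constant factor or additive error. Four clocks suffice, or five if all weights are 0 or 1. Inapproximability was previously known only when negative weights are allowed. We also construct a single game whose value is a non-computable real, and we show that the value problem for non-negative weights is $\Pi^0_2$-complete.

## 1. Introduction

### The model

A *weighted timed game* (WTG) has finitely many locations, clocks and edges. Each location belongs to Min (she) or Max (he), and some locations are goals. Each edge has a set of clocks to reset and a guard, which is a conjunction of comparisons between clocks and natural numbers. Locations carry *rates* and edges carry weights. Unless stated otherwise, these are **non-negative** integers.

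The owner of the current location chooses a delay $d\ge0$ and an edge whose guard holds after that delay. The move costs $d$ times the rate, plus the edge weight. A play that reaches a goal costs the sum of its moves, and every other play costs $+\infty$. The value $\mathrm{Val}$ is the infimum, over Min's strategies, of the supremum of the costs of the resulting plays. All clocks start at 0.

### Previous results

The value is computable for one clock [BLMR06] and for games whose cycles have cost bounded away from zero [ABM04, BCFL04]. The existence of a strategy meeting a cost bound is undecidable [BBR05, BBM06]. The *value problem*, whether $\mathrm{Val}\le c$, is undecidable with three clocks [BJM15] and even with two [GOVW25].

These results leave room for approximation. Bouyer, Jaziri and Markey [BJM15] approximate the value when every region cycle costs either 0 or at least a fixed positive amount. Busatto-Gaston, Monmege and Reynier [BMR18] extend this to a class with negative weights. Vialard and Ouaknine [VO26] approximate the value of time-bounded games.

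The strongest negative result is due to Guilmant and Ouaknine [GO24]: approximation is impossible when weights of **both signs** are allowed. It leaves open the original model, with non-negative weights. We settle that case.

### New results

**Theorem 1.** Given an integer $\Lambda\ge2$ and a Turing machine $M$, one can construct an integer $g\ge1$ and a four-clock WTG such that
$$\mathrm{Val}=\begin{cases}g&\text{if $M$ halts,}\\ \Lambda g&\text{otherwise.}\end{cases}$$
All edge weights are 0. With five clocks, all rates can also be taken in $\{0,1\}$.

Hence, for any fixed $a\ge1$ and $b\ge0$, no algorithm outputs a number in $[\mathrm{Val}/a-b,\ a\,\mathrm{Val}+b]$ for every four-clock WTG of finite value. To see this, take $\Lambda>a^2+2ab$.

**Theorem 2.** There is an integer $g\ge1$ with the following property. Given a computably enumerable (c.e.) set $A\subseteq\{1,2,\dots\}$, one can construct an eight-clock WTG with
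$$\mathrm{Val}=g\Big(593+\sum_{i\ge1,\ i\notin A}2^{-i}\Big).$$
In particular, some WTG has a non-computable value.

**Theorem 3.** In every WTG, value iteration converges to the value. Given a WTG and a rational $c$, deciding $\mathrm{Val}<c$ is $\Sigma^0_1$-complete, and deciding $\mathrm{Val}\le c$ is $\Pi^0_2$-complete.

Convergence of value iteration for time-bounded games is proved in [VO26]. By Theorem 2, in general the convergence has no computable rate, even for one fixed game.

### The idea

One of our gadgets resembles the treatment of jitter by Chatterjee, Henzinger and Prabhu [CHP11, §4.2], who study games without costs. One player commits to a time. The opponent then controls an intermediate location, adds a further delay, and decides which edge is taken. In [CHP11] an extra clock bounds this jitter by a constant. We instead put a *price* on the jitter. This bounds the relative error at every scale and needs no extra clock.

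We combine this with a phase gap between two clocks that can only shrink, as in the introductory example of [CHP11]. Min must consume the whole gap. Each dispute about a simulated computation consumes a piece of the gap and restarts the computation. Its cost *per unit consumed* is at most $g$ if Min is right and at least $\Lambda g$ if she is clearly wrong. Arbitrarily small disputes therefore add up to a constant effect. Amplification by restarting is familiar from probabilistic automata [CL89].

Such disputes detect only errors of a constant factor. We therefore build exact counters from very inaccurate arithmetic.

## 2. Programs on a circle

We describe games as finite flowcharts whose variables are points of the circle $\mathbb R/\mathbb Z$. Initially all points are 0. Let $|ab|\in(0,1]$ be the forward distance from $a$ to $b$, taken to be 1 if the points coincide. The arc $(a,b]$ consists of the points $p$ with $|ap|\le|ab|$.

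The variables include $f,e,x,y$. We call $x$ and $y$ *registers*. If $r$ is one register, $\bar r$ denotes the other. Fix an integer $G\ge1$. The instructions are:

1. A designated player chooses the next instruction from a finite list.
2. Copy $a:=b$, or branch on whether $a=b$.
3. Min pays $|ab|$, or Min pays $1-|ab|$. Repetition gives non-negative integer multiples, and $|aa|$ gives the constant 1.
4. Min moves a variable other than $a,b$ to a point of her choice in $(a,b]$.
5. **Offer for a register $r$.** Max chooses $p\in(f,e]$. Min chooses $q$ with $|fp|\le|fq|\le|fe|$ and one of three replies, each with its own continuation:
   - *accept*: she pays $G(|fq|-|fp|)$, and $r:=q$;
   - *under*: she pays $G(|fq|-|fp|)$, and $\bar r:=q$;
   - *over*: she pays nothing, and $\bar r:=q$.
6. Stop.

An execution that never stops costs $+\infty$.

**Lemma 4.** A program with $n$ variables can be converted effectively into an $n$-clock WTG with the same value, no edge weights, and rates in $\{0,1,G\}$.

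*Proof.* Use one clock per variable. Its point is the time of its last reset, modulo 1. Every edge requires all clocks to be at most 1. A *wrapping loop* for a clock $c$ is a self-loop with guard $c=1$ that resets $c$. It preserves the point of $c$. (This is a standard device; see [HKPV98].) Locations belong to Min and have rate 0 unless stated otherwise.

To *align at $a$*, use a location with wrapping loops for all clocks except $a$. Its exit edge requires $a=1$ and all other clocks to be less than 1, and it resets $a$. No point changes, and afterwards every clock $b$ has value $1-|ab|$.

An *$(a,b)$-location* has wrapping loops for all clocks except $a$ and $b$. Immediately after aligning at $a$, a sequence of such locations allows any total delay up to $|ab|$, and no more.

The instructions are implemented as follows.

1. Use an alignment location owned by the chooser, with several exits.
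2. To copy, align at $b$ and also reset $a$ on exit. To branch, align at $a$ with two exits, guarded by $b=0$ and $b>0$.
3. Align at $a$. To pay $|ab|$, use an $(a,b)$-location of rate 1 with exit guard $b=1$. To pay $1-|ab|$, give that location rate 0 and follow it by an $(a,a)$-location of rate 1 with exit guard $a=1$.
4. Align at $a$. Use an $(a,b)$-location whose exit requires $a>0$ and resets the chosen variable.
5. Align at $f$ and use three $(f,e)$-locations. The first belongs to Max and has exit guard $f>0$. His exit time is $p$. The second, the *jitter location*, has rate $G$. Its exits are *accept*, which resets $r$; *under*, which resets $\bar r$; and an edge to the third location. The exit of the third is *over*, which resets $\bar r$. Waiting in the second location before moving to the third only increases Min's cost.
6. Use a goal location.

Each gadget takes finitely many moves and cannot deadlock. Apart from the useless waiting just noted, it gives the players exactly the choices and costs of its instruction. ∎

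We may precede every instruction by two alignments at $f$. The second lasts one time unit, so every infinite play is time-divergent. Our results therefore do not depend on any player blocking time.

## 3. Rounds and priced jitter

Fix $\Lambda\ge2$ and put
$$g=\Lambda^{2^{100}},\qquad G=\Lambda g.$$
No constant in this paper is optimised.

The *working arc* is $(f,e]$, and its length is $R=|fe|$. The *level* of a point $a$ in it is
$$[a]=2+\log_\Lambda\frac{R}{|fa|}\in[2,\infty).$$
Thus $[e]=2$. In an offer, Max can choose any level $[p]\ge2$, and Min can choose any level $[q]$ between 2 and $[p]$.

### Settlements

Play is divided into *rounds*, during which $f$ and $e$ are fixed. A round ends with a *settlement*. For $a,b\in\{x,y,e\}$ and an integer $k$ with $|k|\le2^{100}$, define:

> **settle$([a]-[b]\ge k)$.** Min pays $g\Lambda^k|fa|$. The round ends with *progress* $\pi=|fb|$. If $b=e$, the working arc is *exhausted*. Otherwise set $f:=b$ and start a new round, with length $R-\pi$.

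The coefficient $g\Lambda^k$ is an integer, and the payment equals $g\pi\Lambda^{k-([a]-[b])}$. Therefore:

- If the claim $[a]-[b]\ge k$ is *true*, the payment is at most $g\pi$.
- If it is *clearly false*, meaning $[a]-[b]\le k-1$, the payment is at least $G\pi$.

Write CHEAP for settle$([e]-[e]\ge0)$ and DEAR for settle$([e]-[e]\ge1)$. They exhaust the arc at costs $gR$ and $GR$ respectively.

Every round opens in the same way. Min may *give up*, which executes DEAR. If she does not, Max may *concede*, which executes CHEAP. Otherwise we set $x:=e$ and $y:=e$ and run a fixed program, the *body*.

### Bounding the jitter

After every reply *accept* or *under*, Max may *abort*. This executes settle$([q]-[q]\ge0)$, using the register that now holds $q$.

If Min chose $q=p$, she paid nothing for the offer, and an abort is a true settlement. If instead $[q]\le[p]-1$, then $G|fp|\le g|fq|$. The offer and the abort together then cost
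$$G(|fq|-|fp|)+g|fq|\ \ge\ G|fq|=G\pi. \tag{1}$$
So Max can punish any jitter of one level or more.

### Enforcing a specification

A *procedure* is a program fragment with one entry and finitely many exits. It may return through an exit, end the round, or run forever. A *specification* gives a precondition on the register levels at entry and, for each such entry, a set of allowed results. A result consists of an exit and the register levels.

A procedure *enforces* its specification if both of the following hold whenever the precondition does.

- **(Max)** Max has a strategy under which every returned result is allowed, and the payments total at least $G\pi$ if the round ends.
- **(Min)** Min has a strategy that, in finitely many steps and at no cost, reaches an allowed return or a true settlement. If the register levels are at most $N$ at entry, they stay below a bound depending only on $N$ and the procedure, and not on $R$.

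For a procedure without exits, we say that a player *wins* it from a given set of entries if that player's condition holds there.

**Composition.** Consider a finite flowchart that calls enforcing procedures. An *ideal run* is obtained by replacing each call with an arbitrary allowed result. Suppose all ideal runs respect the preconditions. By using the enforcing strategy in each call, either player ensures that play follows an ideal run, unless a call ends the round in that player's favour or, in Max's case, never ends. For Min, this is reached in finitely many steps and with bounded levels, provided the ideal runs are finite and have uniformly bounded levels. It therefore suffices to analyse ideal runs.

There will be no recursion, so all calls can be inlined.

**Lemma 5 (assignment).** Let $t^-\le t\le t^+$ be functions of the level $u$ of $r$, defined under some precondition. Assume that $t\ge2$ and that $t^+$ is bounded on bounded sets. Let Under and Over be procedures without exits. Suppose that, when entered with $[r]=u$ and $[\bar r]=w$, they satisfy:

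| | Min wins if | Max wins if |
|---|---|---|
| Under | $w<t^-$ | $w>t-1$ |
| Over | $w=t^+$ | $w\le t$ |

Then some procedure enforces: the new level of $r$ lies in $[t^-,t^+]$, and $\bar r$ is unchanged.

*Proof.* Make an offer for $r$. Return on *accept*, and run Under or Over on the other replies.

Max offers $[p]=t$. After *over*, we have $w\le t$ and he wins. After either other reply, he aborts if $[q]\le t-1$, which suffices by (1). Otherwise $t-1<[q]\le t$, so he wins Under. The two players cannot both win Under from the same entry, so $[q]\ge t^-$. An accepted value is therefore allowed.

Min accepts with $q=p$ if $t^-\le[p]\le t^+$. She replies *under* with $q=p$ if $[p]<t^-$. She replies *over* with $[q]=t^+$ if $[p]>t^+$. She pays nothing, the stored level is at most $t^+$, and any abort is a true settlement. ∎

## 4. Approximate arithmetic

Every procedure below acts on one register and, if it returns, leaves the other unchanged. All settlement constants that we use have absolute value below $2^{100}$.

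**Lemma 6.** The following specifications can be enforced, for integers $m$ and $k$.

- **Test$(r,m)$** changes no register. It returns *yes* only if $[r]>m-1$, and *no* only if $[r]<m+1$.
- **Shift$(r,b,k)$**, where $b\in\{r,e\}$, has precondition $t:=[b]+k\ge2$. The new level of $r$ lies in $[t-2,t+2]$.

*Proof.* In Test, Max announces the answer, and Min accepts or disputes it. Disputing *yes* executes settle$([e]-[r]\ge3-m)$, which claims $[r]\le m-1$. Disputing *no* executes settle$([r]-[e]\ge m-1)$, which claims $[r]\ge m+1$. Min disputes exactly the forbidden answers. Max answers *yes* exactly when $[r]\ge m$, which makes every dispute clearly false.

For Shift, apply Lemma 5 with $t^\pm=t\pm2$. Under is settle$([b]-[\bar r]\ge2-k)$, which claims $w\le t-2$. Over is settle$([\bar r]-[b]\ge k+2)$, which claims $w\ge t+2$. ∎

Write $\mathrm{id}(u)=u$ and $\lg u=\log_2u$. For $\varphi\in\{\mathrm{id},\lg\}$ and an integer $K\ge1$, a *$K$-countdown for $\varphi$* is a loop

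> while Test$(r,m)$ returns *yes*, do Dec$(r)$,

with the following properties. Dec enforces a specification that never increases $[r]$. From any initial level $u\ge2$, every ideal run respects the preconditions and terminates. The number $N$ of tests in such a run satisfies
$$\varphi(u)/K\le N\le K\varphi(u).$$

**A 9-countdown for id.** Take $m=8$ and Dec $=$ Shift$(r,r,-3)$. The answer *yes* implies the precondition of Dec. Each of the $N-1$ decrements lowers the level by between 1 and 5, and the final level lies in $[2,9)$. Hence $N\le u<9+5(N-1)\le9N$.

**Lemma 7.** Suppose $\varphi,\psi\in\{\mathrm{id},\lg\}$ have $K$-countdowns, and let $\lambda>0$ be rational. The following can be enforced: if the level $u$ of $r$ satisfies $T:=\lambda\varphi(u)\ge2$, its new level $u'$ satisfies
$$\frac{T}{4K^4}\le\psi(u')\le4K^4T.$$

*Proof.* We apply Lemma 5 with
$$t^-=\psi^{-1}\big(T/(4K^4)\big),\qquad t=\psi^{-1}(T),\qquad t^+=\psi^{-1}(4K^4T).$$

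Both Under and Over run the $\varphi$-countdown on $r$ and the $\psi$-countdown on $\bar r$. Let $N_1$ and $N_2$ be their numbers of tests, and put $\rho=N_2/(\lambda N_1)$.

A finite control can compare $\rho$ with a fixed positive rational. This amounts to comparing $\alpha N_1$ with $\beta N_2$ for fixed positive integers $\alpha,\beta$. Let each test of the first countdown produce $\alpha$ tokens, and each test of the second produce $\beta$ tokens. Cancel tokens in pairs, advance a countdown only when its stock is empty, and observe which supply runs out first. The stocks stay bounded. Interleaving is harmless because each call preserves the other register.

On every ideal run,
$$\frac{\psi(w)}{K^2T}\le\rho\le\frac{K^2\psi(w)}{T}.$$
Under ends with CHEAP if $\rho<1/(2K^2)$, and with DEAR otherwise. Over ends with CHEAP if $\rho>K^2$, and with DEAR otherwise. The four conditions of Lemma 5 hold:

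- If $w<t^-$, then $\rho<1/(4K^2)$.
- If $w>t-1$, then $t<2w\le w^2$ because $w\ge2$. Thus $\psi(w)\ge T/2$, and $\rho\ge1/(2K^2)$.
- If $w=t^+$, then $\rho\ge4K^2$.
- If $w\le t$, then $\rho\le K^2$. ∎

**A 32-countdown for lg.** Put $\kappa_0=4\cdot9^4$. Apply Lemma 7 with $\varphi=\psi=\mathrm{id}$, $K=9$ and $\lambda=1/(2\kappa_0)$. This gives a procedure Dec with precondition $u\ge4\kappa_0$ and
$$u/(2\kappa_0^2)\le u'\le u/2.$$
Take $m=4\kappa_0+1$, so that *yes* implies the precondition. The final level is at least 2 and less than $4\kappa_0+2\le2\kappa_0^2$. Hence
$$2^N\le u<(2\kappa_0^2)^N<2^{32N}.$$

Both id and lg now have 32-countdowns. Put
$$\kappa=4\cdot32^4=2^{22},\qquad E_-(u)=2^{u/\kappa},\qquad E_+(u)=2^{\kappa u}.$$
Apply Lemma 7 with $\lambda=1$, first to $(\varphi,\psi)=(\mathrm{id},\lg)$ and then to $(\lg,\mathrm{id})$. We obtain two procedures:

- **Up**, with $E_-(u)\le u'\le E_+(u)$, for every $u\ge2$.
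- **Down**, with $E_+^{-1}(u)\le u'\le E_-^{-1}(u)$, for every $u\ge4$.

## 5. Exact counters and the proof of Theorem 1

Up and Down are very inaccurate. Nevertheless, the number of consecutive Ups can be recovered exactly by counting Downs.

Put $Q=2\kappa^2=2^{45}$. With superscripts denoting iteration, define
$$I_n=\big[E_-^n(2Q),\ E_+^n(4Q)\big],\qquad J_n=\big[E_+^n(2),\ E_-^n(4Q^2)\big].$$

**Lemma 8.** For every $n\ge0$ we have $I_n\subseteq J_n$. Moreover, on ideal runs:

1. Shift$(r,e,3Q-2)$ produces a level in $I_0$.
2. Up maps $I_n$ into $I_{n+1}$.
3. Down is applicable on $J_{n+1}$ and maps it into $J_n$.
4. On $J_n$, Test$(r,4Q^2+1)$ returns *yes* exactly when $n\ge1$.

*Proof.* If $s\ge1$ and $t\ge Qs$, then
$$E_-(t)\ge2^{2\kappa s}=E_+(s)^2\ge Q\,E_+(s),$$
because $E_+(s)\ge2^\kappa\ge Q$. By induction, $E_-^n(Qs)\ge Q\,E_+^n(s)$ for all $n$. Taking $s=2$ and $s=4Q$ gives $I_n\subseteq J_n$.

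Statements 1–3 follow from the specifications and the monotonicity of $E_\pm$. For statement 4, note that $J_0=[2,4Q^2]$, while every element of $J_n$ with $n\ge1$ is at least $2^{2\kappa}>4Q^2+2$. ∎

Say that a register *stores $n$* if its level lies in $I_n$. A *sweep* from $r$ is the following program:

> Make $\bar r$ store 0. While Test$(r,4Q^2+1)$ returns *yes*, apply Down to $r$, and then apply Up to $\bar r$ a number of times determined by the finite control.

If $r$ stores $n$, then by Lemma 8 every ideal run makes exactly $n$ iterations. At the end, $\bar r$ stores the total number of Ups. That register was freshly initialised, so errors do not carry over between sweeps.

For fixed $k$, a sweep can therefore compute $kn$, compute $\lfloor n/k\rfloor$, or copy $n$ while finding $n\bmod k$. The registers exchange roles after each sweep. These operations suffice by the following classical result.

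**Minsky's theorem** [Min67, §14.2]. Given a c.e. set $A$, one can construct a deterministic finite program on one positive integer that halts on input $2^i$ exactly when $i\in A$. Its operations are multiplication by constants, branching on divisibility by constants, and exact division by constants.

Every ideal run of the corresponding sequence of sweeps simulates this program exactly.

### Proof of Theorem 1

From $M$, construct a Minsky program that halts on input 2 exactly when $M$ halts. The body of a round stores 2 in a register, simulates this program, and executes CHEAP if it halts. The game stops when the working arc is exhausted. Initially $R=1$. The only variables are $f,e,x,y$, so Lemma 4 gives four clocks.

**Suppose $M$ does not halt.** Max never concedes and uses his enforcing strategies. No ideal run reaches the final CHEAP, so every completed round costs at least $G$ times its progress. In a play that stops, the total progress is 1. Every other play costs $+\infty$. Hence $\mathrm{Val}\ge G$. Min can give up immediately, so $\mathrm{Val}=G=\Lambda g$.

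**Suppose $M$ halts.** Only finitely many integers occur in the computation. The ideal runs of the body are therefore finite and have uniformly bounded levels.

With her enforcing strategies, Min ends each round by a true settlement and pays nothing else. All register levels stay below a constant $D$ that does not depend on $R$. Thus each round costs at most $g\pi$ and has progress
$$\pi\ge\delta R,\qquad\text{where }\delta=\Lambda^{2-D}>0.$$
Min plays $n$ rounds in this way and then gives up, unless the arc is already exhausted. Starting from an arc of length $R_0$, she pays at most
$$\big(g+G(1-\delta)^n\big)R_0. \tag{2}$$
Here $R_0=1$, and letting $n\to\infty$ gives $\mathrm{Val}\le g$. Max can concede immediately, so $\mathrm{Val}=g$.

**Rates 0 and 1.** Only the jitter locations have a rate outside $\{0,1\}$. Add a fifth clock, exempt from the conventions of Lemma 4. Reset it on entry to a jitter location, require it to be 0 on all edges from that location, and change the location's rate to 0. This forces $q=p$ in the replies *accept* and *under*. Min's strategies above already obey that restriction, and Max's strategies remain valid. The value is unchanged. ∎

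## 6. Proof of Theorem 2

Take $\Lambda=2$, so $G=2g$. Put
$$B=8G,\qquad H=16(B+G),\qquad C=2H.$$
Let $g_i=g$ for $i\in A$, and $g_i=G$ otherwise. We construct a game of value
$$v=C+\sum_{i\ge1}(B+g_i)2^{-i}=g\Big(593+\sum_{i\notin A}2^{-i}\Big).$$

### The game

Add four variables $s,s',z,z'$. The arc $(s,s']$ is the *reserve*. Its initial length is $S_0=1$. Stage $i=1,2,\dots$ runs the following code, which does not depend on $i$.

1. Min picks $z\in(s,s']$. If $z=s'$, she pays $C+(B+G)S_{i-1}$ and the game stops.
2. Otherwise $z$ cuts the reserve into two arcs. Max selects one as the new reserve, of length $S_i$. The other becomes the working arc, of length $R_i=S_{i-1}-S_i$. This needs only copy instructions.
3. Min pays $BS_i$.
4. Rounds are played until the working arc is exhausted. Then the next stage begins.

The body of a round first recovers $i$ from the length of the reserve. It uses game-ending linear tests of the kind found in [BBR05, BBM06]. It stores the integer 1, sets $z:=s'$, and runs this loop:

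> Min picks $z'$ anywhere on the circle. Write $\zeta=|sz|$ and $\zeta'=|sz'|$. Max may stop the game with payment $C\pm H(\zeta'-2\zeta)$, choosing the sign. Otherwise set $z:=z'$ and double the stored integer by a sweep. Min chooses whether to repeat.

When Min leaves the loop, Max may stop the game with payment $C+H(1-|sz|)$. Otherwise the body simulates the Minsky program for $A$ on the stored integer, and executes CHEAP if it halts.

The signed payments need no negative weights, since
$$C+H(\zeta'-2\zeta)=H\zeta'+2H(1-\zeta),$$
$$C-H(\zeta'-2\zeta)=H+2H\zeta+H(1-\zeta').$$

### Upper bound

Fix $n$ and $\varepsilon>0$. In each stage $i\le n$, Min bisects the reserve, so $S_i=R_i=2^{-i}$.

If $i\notin A$, she gives up the working arc at cost $G2^{-i}$.

If $i\in A$, then in each round she doubles $\zeta$ exactly $i$ times, reaching 1, and uses her enforcing strategies. The simulated program halts on $2^i$. By the argument for (2), she can exhaust the arc at cost at most $(g+\varepsilon)2^{-i}$. If Max stops the game during a round, the final payment is exactly $C$.

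Min stops in stage $n+1$. In all cases she pays at most $v+\varepsilon+G2^{-n}$. Hence $\mathrm{Val}\le v$.

### Lower bound

Max always keeps a longer arc as the reserve. Then $\varepsilon_i:=S_i-2^{-i}\ge0$ and $R_i\ge2^{-i}-\varepsilon_i$. We show that he can ensure:

- **(a)** Every completed stage $i$ costs at least $(B+g_i)2^{-i}$.
- **(b)** If the game stops in stage $i$, the final payment is at least $C+(B+G)2^{1-i}$.

Together these imply that every play costs at least $v$. Property (b) holds when Min stops, since $S_{i-1}\ge2^{1-i}$.

Put $\eta=2^{-i}/8$. If $\varepsilon_i\ge\eta$, then $BS_i\ge(B+G)2^{-i}$. This already gives (a), and Max concedes.

Now assume $\varepsilon_i<\eta$. It suffices to make the working arc cost at least $g_iR_i$, because
$$BS_i+g_iR_i\ge(B+g_i)2^{-i}+(B-g_i)\varepsilon_i.$$
If $i\in A$, Max achieves this by conceding.

If $i\notin A$, he uses his enforcing strategies. He also stops the game whenever $|\zeta'-2\zeta|\ge\eta$, or when Min leaves the loop with $1-|sz|\ge\eta$. Such a stop pays at least $C+H\eta=C+(B+G)2^{1-i}$, as (b) requires.

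Suppose Min leaves the loop after $j$ iterations and Max does not stop. Let $\zeta_0=S_i,\zeta_1,\dots,\zeta_j$ be the successive values of $|sz|$. Then
$$|2^{-j}\zeta_j-S_i|\le\sum_{k=1}^j2^{-k}|\zeta_k-2\zeta_{k-1}|<\eta.$$
It follows that
$$\tfrac78\,2^{j-i}<\zeta_j<\tfrac54\,2^{j-i}.$$
We also have $\tfrac78<\zeta_j\le1$, so $j=i$. The stored integer is therefore $2^i$, on which the program does not halt. Every completed round thus costs at least $G$ times its progress, which proves (a).

Hence $\mathrm{Val}=v$. If $A$ is undecidable, then $\sum_{i\notin A}2^{-i}$ is irrational and has a non-computable binary expansion. So $v$ is not computable. ∎

## 7. Proof of Theorem 3

Consider any WTG. Let $V_0$ be 0 at goal configurations and $+\infty$ elsewhere. Let $V_{n+1}$ be 0 at goals and $+\infty$ at deadlocks. At other configurations, let it be the infimum (for Min) or supremum (for Max), over moves, of the move's cost plus $V_n$ of its successor.

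Thus $V_n$ is the value when Min must finish within $n$ moves. The sequence decreases to a limit $U\ge\mathrm{Val}$. We prove the reverse inequality.

### Reparametrising time

Let $h:\mathbb R\to\mathbb R$ be an increasing bijection with $h(t+1)=h(t)+1$ and Lipschitz constant $\lambda\ge1$. Describe a configuration $\gamma$ by its location, the current time, and the last reset time of each clock. Apply $h$ to these times to obtain $h\gamma$.

For an integer $k$, the differences $t-\tau$ and $h(t)-h(\tau)$ compare with $k$ in the same way. So $h$ induces a bijection between the moves from $\gamma$ and those from $h\gamma$, and it maps successors to successors. Since weights are non-negative, it multiplies each cost by at most $\lambda$. By induction,
$$V_n(h\gamma)\le\lambda V_n(\gamma). \tag{3}$$

### Passing to the limit

**Claim.** Let $\gamma$ be a configuration of Max that is neither a goal nor a deadlock. If $U(\gamma)>b$, then for some move, its cost plus $U$ of its successor exceeds $b$.

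*Proof.* We may assume $b\ge0$. Choose a real $b'$ with $b<b'<U(\gamma)$. Let the current time be 0, and let $m$ be an integer larger than all guard constants.

Call a delay *critical* if it is an integer or makes some clock value an integer. Partition the delays into finitely many pieces: the critical points in $[0,m)$, the open intervals between consecutive critical points of $[0,m]$, and $[m,\infty)$. Each guard has constant truth value on each piece.

For every $n$, some move has cost plus $V_n$ of its successor greater than $b'$. For infinitely many $n$, these moves use the same edge, with delays $d_n$ in the same piece. For this edge, let $F_n(d)$ be the cost of the move with delay $d$, plus $V_n$ of its successor. Then $F_n(d_n)>b'$, and $F_n$ decreases with $n$. We need a $d$ in the piece with $\inf_nF_n(d)>b$.

If the piece is a single point, this is immediate.

On $[m,\infty)$, the successor's $V_n$ does not depend on $d$, because every clock that is not reset exceeds all guard constants. If the rate is 0, any $d$ works. Otherwise any sufficiently large $d$ works.

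Suppose the piece is an open interval $(\alpha,\beta)$. For $d,d'$ in it, take $h$ to be the identity outside $(\alpha,\beta)+\mathbb Z$, with $h(d)=d'$ and $h$ affine on $[\alpha,d]$ and $[d,\beta]$. This map fixes 0 and all earlier reset times. By (3),
$$F_n(d')\le\lambda(d,d')F_n(d),\qquad \lambda(d,d')=\max\Big\{\frac{d'-\alpha}{d-\alpha},\ \frac{\beta-d'}{\beta-d}\Big\}.$$

Pass to a subsequence with $d_n\to d^*\in[\alpha,\beta]$, and choose $\theta>1$ with $b'/\theta>b$. If $d^*$ is interior, take $d=d^*$. Otherwise take an interior $d$ sufficiently close to $d^*$. In both cases $\lambda(d,d_n)\le\theta$ for all large $n$ in the subsequence. Hence $F_n(d)\ge b'/\theta$ for infinitely many $n$, and so for all $n$. ∎

At a configuration of Min, every move has cost plus $U$ of its successor at least $U$ of the configuration. This follows directly from the recurrence.

Let $b$ be less than $U$ of the initial configuration. By the claim, Max can keep
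$$\text{cost so far}+U(\text{current configuration})>b$$
throughout the play. Since $U=0$ at goals, every such play costs more than $b$. Hence $\mathrm{Val}=U$.

### Complexity

For each $n$, the statement $V_n<c$ at the initial configuration is effectively expressible in the first-order theory of the ordered additive reals. It is therefore decidable. Now
$$\mathrm{Val}<c\iff\exists n\ V_n<c,\qquad \mathrm{Val}\le c\iff\forall k\ge1\ \exists n\ V_n<c+1/k.$$
This gives membership in $\Sigma^0_1$ and $\Pi^0_2$ respectively.

Theorem 1 with $\Lambda=2$ and $c=2g$ gives $\Sigma^0_1$-hardness. In Theorem 2, $\mathrm{Val}\le593g$ holds exactly when $A$ contains every positive integer. That property of c.e. sets is $\Pi^0_2$-complete. ∎

Our results do not decide whether non-negative games with two or three clocks can be approximated.
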